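\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\umin}{\underline u}
\newcommand{\umax}{\overline u}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Loss of uniqueness from nondegenerate data\\
for a discontinuous reaction-diffusion problem of the Budyko type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reaction-diffusion equations on a closed surface whose reaction jumps upward at a threshold, as in Budyko's climate model. We prove that every such equation has smooth initial data that cross the threshold transversally and generate more than one solution. These data are dense among the continuous functions that attain the threshold. No symmetry is assumed, and neither the size of the jump nor the sign of the reaction is restricted.
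\end{abstract}

\section{Problem setting}

The parabolic inclusion
\begin{equation}\label{eq}
\partial_tu-\cA u\in f(x,t,u)+q(x,t)H(u),\qquad u|_{t=0}=u_0,
\end{equation}
governs a diffusing quantity that switches on its own source when it exceeds a threshold. Here $\cA$ is an elliptic operator, $f$ is Lipschitz continuous in $u$, $q>0$, and $H$ is the Heaviside graph: $H(r)=\{0\}$ for $r<0$, $H(0)=[0,1]$, and $H(r)=\{1\}$ for $r>0$.

In the diffusive version of Budyko's \emph{energy balance model} \cite{Budyko,Diaz,DT}, the equation is posed on a closed surface. The unknown is the temperature, measured from the value at which ice forms, and the jump is the difference in albedo across the \emph{ice line} $\{u=0\}$. The choice $f=-u-a$, $q=1$ gives McKean's piecewise linear Nagumo equation \cite{McKean}. The choice $f=0$, $q=1$ gives the \emph{unstable obstacle problem} of solid combustion \cite{MW}.

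Problem \eqref{eq} always has a minimal and a maximal solution. They may differ if $u_0$ meets the threshold with zero slope, as shown by Feireisl and Norbury \cite{FN} and by D\'\i az \cite{Diaz}. In one space dimension, uniqueness results for classes of transversal data are given in \cite{FN,GH,Diaz}. On surfaces, D\'\i az and Tello \cite{DT} proved uniqueness under a nondegeneracy condition on the \emph{solution} near its ice line, imposed throughout the time interval.

Let us call $u_0$ \emph{nondegenerate} if it is smooth and $\nabla u_0\ne0$ wherever $u_0=0$. Such a datum determines the solution for a short time. Later on, however, the ice line may change its topology, and transversality is then lost. Thus one is left with the following question:
\begin{quote}
\emph{Does a nondegenerate initial datum on a surface determine the solution of \eqref{eq} for all times?}
\end{quote}
To our knowledge, this has not been decided in the literature. We show that the answer is negative for every choice of $\cA$, $f$, and $q$.

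The singular points that matter here have been studied for the elliptic equation $\Delta u=-\one_{\{u>0\}}$. Andersson and Weiss \cite{AW} constructed solutions whose zero set is a cross. Monneau and Weiss \cite{MW} showed that the second variation of the energy is unbounded below at such a cross. Andersson, Shahgholian, and Weiss \cite{ASW} obtained the growth rate $r^2|\log r|$ by following the quadratic part of the solution from scale to scale. Lemma~\ref{saddle} below is a parabolic version of their argument, and Section~\ref{AFTER} exploits the instability found in \cite{MW}. For the regularity of the parabolic free boundary when $\partial_tu\ge c>0$, see \cite{AB}.

\section{Solution strategy and summary of contents}

We start from a datum for which two positive regions approach each other at a saddle point and then recede. We add to it the largest constant for which these regions stay apart in the minimal solution. If the solution were unique for this constant, the regions would touch at one instant without merging. A related threshold argument is used in \cite{IW} to produce fattening in mean curvature flow.

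Our task is to prove that a \emph{maximal} solution cannot behave in this way. The underlying principle is that a maximal solution must become positive if any solution can; it is used for a square-root ODE in \cite[Appendix]{CGPS}. To apply it, we put the contact at $(x,t)=(0,0)$ and subtract from the solution its profile at $t=0$. The difference solves an integral equation in which the past acts as a memory term. On a time scale $\tau$, the critical size for this term turns out to be
\begin{equation}\label{critical}
\tau\exp\Bigl(-\frac\pi2\sqrt{\log(1/\tau)}\Bigr).
\end{equation}
The constant $\pi/2$ is the length of the interval on which $-d^2/d\xi^2$, with one Dirichlet and one Neumann condition, has first eigenvalue $1$. We show that the absence of merging forces the memory term to be much smaller than \eqref{critical}. We then show that so small a term cannot prevent a subsolution from merging the two regions.

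The results are stated in Section~\ref{MAIN}. The contact is constructed in Section~\ref{CONTACT}, and the times before and after it are studied in Sections~\ref{BEFORE} and~\ref{AFTER}. The Appendix contains the standard facts on extremal solutions and heat potentials that we need.

\section{Main results}\label{MAIN}

Throughout the paper, $\Sigma$ is a smooth compact connected surface without boundary. In local coordinates,
\[
\cA=a^{ij}(x)\partial_{ij}+b^i(x)\partial_i ,
\]
with smooth coefficients and $(a^{ij})$ symmetric and positive definite. The functions
\[
f:\Sigma\times[0,\infty)\times\R\to\R,\qquad q:\Sigma\times[0,\infty)\to(0,\infty)
\]
are locally Lipschitz continuous, and $|f(x,t,r)-f(x,t,r')|\le L|r-r'|$ for some constant $L$.

For $u_0\in C(\Sigma)$ and a measurable $\chi:\Sigma\times(0,\infty)\to[0,1]$, let $S(u_0,\chi)$ be the unique continuous mild solution of
\[
\partial_tu-\cA u=f(x,t,u)+q\chi,\qquad u|_{t=0}=u_0 .
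\]
It is locally of class $W^{2,1}_p$ for $t>0$ and every $p<\infty$. A \emph{solution} of \eqref{eq} is a function $u=S(u_0,\chi)$ with $\chi\in H(u)$ a.e. We write $\umin[u_0]$ and $\umax[u_0]$ for the minimal and the maximal solution (see Lemma~\ref{extremal}).

\begin{theorem}\label{main}
Let $u^*\in C(\Sigma)$ vanish at some point, and let $\gamma>0$. Then there are $\psi_0\in C^\infty(\Sigma)$, $\beta>0$, and $T\in(0,\gamma)$ with the following properties.
\begin{itemize}
\item[(i)] We have $\|\psi_0-u^*\|_\infty+3\beta<\gamma$, and $\psi_0$ has no critical value in $[-3\beta,3\beta]$.
\item[(ii)] For every $\psi\in C(\Sigma)$ with $\|\psi-\psi_0\|_\infty\le\beta$ there is a number $h(\psi)\in[-2\beta,2\beta]$ such that
\[
\umin[\psi+h(\psi)]\not\equiv\umax[\psi+h(\psi)]\quad\hbox{on }\Sigma\times[0,T].
\]
The map $\psi\mapsto h(\psi)$ is $1$-Lipschitz for the uniform norm.
\end{itemize}
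\end{theorem}

If $\psi$ is smooth and $C^1$-close to $\psi_0$, then $\psi+h(\psi)$ is nondegenerate. In view of short-time uniqueness (Lemma~\ref{extremal}(d)), we obtain the announced answer.

\begin{corollary}
Every continuous function on $\Sigma$ that vanishes somewhere is a uniform limit of nondegenerate data for which the solution of \eqref{eq} is unique on an initial time interval, but not for all times.
\end{corollary}

\begin{remark}
The data without uniqueness cannot fill an open set: by Lemma~\ref{extremal}(c), each line $\{\psi+h:h\in\R\}$ contains at most countably many of them. Theorem~\ref{main} shows that they contain Lipschitz hypersurfaces transversal to these lines.
\end{remark}

\begin{remark}
The result is not caused by the multivalued definition of $H(0)$. The extremal solutions have $\chi=\one_{\{\umin>0\}}$ and $\chi=\one_{\{\umax\ge0\}}$. The derivatives $\partial_t\umax$ and $\cA\umax$ vanish a.e.\ on $\{\umax=0\}$, so this set is negligible whenever $f(\cdot,\cdot,0)+q\ne0$ a.e. Both solutions then solve the equation with $\one_{\{u>0\}}$ in place of $H(u)$. This applies to solid combustion and to McKean's equation with any $a\in(0,1)$, including the balanced case $a=1/2$.
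\end{remark}

\section{Construction of a contact}\label{CONTACT}

We write $B_r$ for the disc of radius $r$ centered at $0\in\R^2$, and we set
\[
Q_r:=B_r\times(-r^2,r^2),\qquad G(x,t):=\frac{e^{-|x|^2/4t}}{4\pi t},\qquad \lambda(\tau):=\sqrt{\log(1/\tau)} .
\]
For a function $F$ on $\R^2\times(-1,1)$, extended by zero, we define
\begin{gather*}
[F]_r:=r^{-1/2}\|F\|_{L^8(Q_r)},\qquad \cG F(\cdot,t):=\int_{-1}^te^{(t-s)\Delta}F(\cdot,s)\,ds,\\
M_F(\tau):=\int_{s<-\tau}\int_{\R^2}D^2G(y,-s)F(y,s)\,dy\,ds .
\end{gather*}
The construction depends on four parameters, chosen in this order: $r_0$ small, $\delta$ small, $k$ large, and $\varrho$ small.

\step{The initial data}
The polynomial
\[
p(x,t):=\tfrac12(x_1^2-x_2^2)-|x|^4-16|x|^2t-32t^2
\]
solves the heat equation. The critical values of $p(\cdot,-2)$ are $-128$ and $(16\pm\frac14)^2-128$. Take a smooth nondecreasing $\Theta$ with $\Theta(s)=s$ for $s\ge-1$ and $\Theta(s)=-2$ for $s\le-3$. For $k\ge2$, set $P_k:=k\,\Theta(p(\cdot,-2)/k)$. This function equals $-2k$ outside a compact set and has no critical value in $[-1,1]$.

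Let $u^*(x^*)=0$. There is a smooth $\psi_1$ that satisfies $\|\psi_1-u^*\|_\infty<\gamma/2$, vanishes near $x^*$, and has no critical value in some interval $(0,\gamma_1)$. Indeed, take a smooth approximation of $u^*$ vanishing at $x^*$, and a small regular value $s>0$ of it. Then compose it with a smooth function that vanishes on $[-s,s]$, has positive derivative elsewhere, and differs from the identity by at most $2s$.

We use a chart centered at $x^*$ in which $a^{ij}(0)=\delta_{ij}$, and we set
\[
\psi_0(x):=\psi_1(x)+\varrho P_k(x/\varrho),\qquad \beta:=\delta\varrho,\qquad T:=4\varrho^2 .
\]
The second term of $\psi_0$ is extended to $\Sigma$ by the constant $-2k\varrho$. If $\delta\le1/3$ and $\varrho$ is small, then $T<\gamma$ and Theorem~\ref{main}(i) holds. With a function $u$ on $\Sigma\times[0,T]$ we associate
\[
U(x,t):=\varrho^{-1}u\bigl(\varrho x,\varrho^2(t+2)\bigr).
\]

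\begin{lemma}\label{close}
Given $\delta$, let $k$ be large and then $\varrho$ small. If $\|\psi-\psi_0\|_\infty\le\beta$, $|h|\le2\beta$, and $u=S(\psi+h,\chi)$ for an arbitrary $\chi$, then
\[
|U-p-h/\varrho|\le\tfrac32\delta\quad\hbox{on }B_4\times[-2,2],\qquad
\|U-p\|_{W^{2,1}_8(B_3\times(-3/2,3/2))}\le C\delta ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
If $k\varrho\le1$, then $u$ is uniformly bounded on $\Sigma\times[0,1]$. Hence $u(t)-e^{t\cA}(\psi+h)=O(\varrho^2)$ for $t\le T$. The semigroup preserves constants and is a contraction in $C(\Sigma)$, and $e^{t\cA}\psi_1=O(t)$ near $x^*$. The rescaled evolution of $\varrho P_k(\cdot/\varrho)$ is bounded and solves equations whose coefficients tend to those of the heat equation. So it converges locally uniformly to $e^{(t+2)\Delta}P_k$ as $\varrho\to0$. This function tends to $p$ locally uniformly as $k\to\infty$, because $|P_k|\le2|p(\cdot,-2)|$. The first estimate follows.

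The difference $U-p$ solves the rescaled linear equation with a right-hand side that is $O(\varrho)$ in $B_4\times(-2,2)$. The interior $L^8$ estimate \cite[Ch.~IV]{LSU} gives the second assertion.
\end{proof}

By the parabolic Sobolev embedding, $\nabla(U-p)$ is also $O(\delta)$ in $C^{1/2,1/4}$.

\step{The threshold}
Let $D:=\overline B_{2r_0}$ and $J:=[-4r_0^2,4r_0^2]$. For $g\in C(D)$, let $\mathfrak b(g)$ be the supremum, over all paths in $D$ from $(-2r_0,0)$ to $(2r_0,0)$, of the minimum of $g$ on the path. We set
\[
\mathfrak B(u):=\max_{t\in J}\mathfrak b(U(\cdot,t)),\qquad
h(\psi):=\sup\{h\in\R:\ \mathfrak B(\umin[\psi+h])\le0\}.
\]
The functional $\mathfrak B$ is nondecreasing and continuous for the uniform norm. By looking at the two coordinate axes we see that $\mathfrak b(p(\cdot,t))=-32t^2$ for $t\in J$, if $r_0$ is small. Lemma~\ref{close} then yields $|h(\psi)|\le3\beta/2$. Since $\umin[\cdot]$ is order preserving, $h$ is $1$-Lipschitz.

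It remains to prove nonuniqueness for $u_0:=\psi+h(\psi)$. \emph{From now until the end of Section~\ref{AFTER} we assume, for a contradiction, that}
\begin{equation}\label{unique}
u:=\umin[u_0]=\umax[u_0]\quad\hbox{on }\Sigma\times[0,T].
\end{equation}
Lemma~\ref{extremal}(b) gives $\mathfrak B(\umin[u_0])\le0\le\mathfrak B(\umax[u_0])$. Hence there is $t_*\in J$ with
\begin{equation}\label{graze}
\mathfrak b(U(\cdot,t))\le0=\mathfrak b(U(\cdot,t_*))\quad\hbox{for every }t\in J ,
\end{equation}
and $32t_*^2\le3\delta$ by Lemma~\ref{close}.

We claim that $g:=U(\cdot,t_*)$ and $\nabla g$ vanish together at some $z\in D$. By Lemma~\ref{close}, $g$ is positive at $(\pm2r_0,0)$, and its tangential derivative is nonzero at its zeros on $\partial D$. If the claim were false, a partition of unity would give a smooth vector field $X$, tangent to $\partial D$ and vanishing at $(\pm2r_0,0)$, such that $X\cdot\nabla g\ge0$ in $D$ with strict inequality on $\{g=0\}$. Its time-one map would send $\{g\ge-\eps\}$ into $\{g>0\}$ for some $\eps>0$, contrary to $\mathfrak b(g)=0$. So $z$ exists, and $|z|\le C\delta$ because $|\nabla p(x,t)|\ge|x|/2$ on $D\times J$.

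\step{Normalization at the contact}
Let $f_*$ and $q_*$ be the values of $f(\cdot,\cdot,0)$ and $q$ at the point $(\varrho z,\varrho^2(t_*+2))$. Let $\mathsf L=I+O(\varrho)$ be the positive square root of $(a^{ij}(\varrho z))$. Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta\ge0$ and $\zeta=1$ on $B_1$. For $x\in\R^2$ and $|t|\le1$ we set
\[
v(x,t):=A\,\zeta(x)\,U(z+\mathsf Lx,t_*+t),\qquad A:=(\varrho q_*)^{-1}.
\]
We keep the name $\chi$ for the selection written in these variables, and we set $\chi=0$ for $|x|\ge2$. Then $\chi\in H(v)$ a.e., $v$ and $\nabla v$ vanish at $(0,0)$, and
\begin{equation}\label{eqv}
\partial_tv-\Delta v=\chi+\frac{f_*}{q_*}+R,\qquad |v|\le C_0A,\qquad [R]_r\le C_0Ar^{1/2}\quad\hbox{for every }r>0 .
\end{equation}
The constant $C_0$ does not depend on the four parameters. To check the last bound, let $r\le1$. In $Q_r$, the second-order coefficients differ from $\delta_{ij}$ by $O(r)$, while $\|D^2v\|_{L^8}\le CA$. The first-order term is $O(Ar^{1/2})$ by the H\"older bound for the gradient. The oscillations of $f$ and $q$ contribute $O(r)$. For $r\ge1$ we use that $\|R\|_{L^8(Q_2)}\le CA$ and that $R=-f_*/q_*$ for $|x|\ge2$.

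Let $F$ be the right-hand side of the equation in \eqref{eqv}, and set
\[
M(r):=D^2\bigl(e^{\Delta}v(\cdot,-1)\bigr)(0)+M_F(r^2),\qquad \cE(r):=C_1(1+Ar^{1/2}).
\]
We apply Lemma~\ref{potential} to Duhamel's formula; the affine part can be dropped because $v$ and $\nabla v$ vanish at the origin. For a constant $C_1$ independent of the parameters, and for $r\le1/2$, we get
\begin{gather}
\bigl|v-\tfrac12x\cdot M(r)x-t\tr M(r)\bigr|+r\,|\nabla v-M(r)x|\le\cE(r)r^2\quad\hbox{on }\overline Q_r,\label{expand}\\
|M(r')-M(r)|\le\cE(r)\quad\hbox{for }r\le r'\le2r.\label{drift}
\end{gather}
We write the eigenvalues of $M(r)$ as $\frac12\tr M(r)\pm\Lambda(r)$, with $\Lambda(r)\ge0$. Finally, we set
\[
v_0:=v(\cdot,0),\qquad w(x,t):=v(x,t)-v_0(x).
\]

\begin{lemma}\label{saddle}
The parameters can be chosen, independently of $\psi$, so that
\begin{equation}\label{cross}
|\tr M(r)|\le\cE(r)\quad\hbox{for }r\le r_0,\qquad \lim_{r\to0}\frac{\Lambda(r)}{\lambda(r^2)^2}=\frac1{2\pi}.
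\end{equation}
Moreover, there is $c>0$ such that for $0<|t|\le r_0^2$ one can find a point $x_t$ with
\begin{equation}\label{sign}
|x_t|^2\le|t|,\qquad w(x_t,t)\le-c\,\lambda(|t|)^2|x_t|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_0$ be a small absolute constant. On $B_1$, the function $v_0/A$ is within $C(\sqrt\delta+\varrho)$ of $p(\cdot,0)$. By \eqref{expand} we can therefore arrange that
\[
\cE(r_0)\le\eta_0A,\qquad |M(r_0)-A\,{\rm diag}(1,-1)|\le\eta_0A .
\]
Let $(r_1,r_0]$ be the largest interval on which $\Lambda>A/2$ and $|\tr M|<\Lambda/10$. On it we choose a continuous unit eigenvector $e(r)$ for the larger eigenvalue, with $e(r_0)$ close to $(1,0)$. By \eqref{expand},
\begin{equation}\label{arms}
v(\pm re(r),t)\ge\tfrac14\Lambda(r)r^2\quad\hbox{for }r_1<r\le r_0,\ |t|\le r^2 .
\end{equation}
For $|t|\le r_0^2$, Lemma~\ref{close} shows that $U(\cdot,t_*+t)$ is positive on the segments from $z\pm r_0\mathsf Le(r_0)$ to $(\pm2r_0,0)$. Since $t_*+t\in J$, property \eqref{graze} implies that
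\begin{equation}\label{nopath}
\hbox{no path in }\overline B_{r_0}\cap\{v(\cdot,t)>0\}\hbox{ joins }-r_0e(r_0)\hbox{ to }r_0e(r_0).
\end{equation}
Take $t=\pm r^2$ with $r\in(r_1,r_0]$. By \eqref{arms} and \eqref{nopath}, $v(\cdot,t)\le0$ somewhere on the segment from $-re(r)$ to $re(r)$. On this segment $v\ge t\tr M(r)-\cE(r)r^2$. Using both signs of $t$, we find $|\tr M(r)|\le\cE(r)\le2\eta_0\Lambda(r)$.

Next we differentiate the eigenvalues with respect to $\ell:=\log(1/r^2)$. For a.e.\ $r\in(r_1,r_0)$,
\[
\frac{d\Lambda}{d\ell}=\frac18\int_{\R^2}\Pi(y)\,G(y,1)\,(\chi+R)(ry,-r^2)\,dy,\qquad \Pi(y):=(y\cdot e)^2-(y\cdot e^\perp)^2 .
\]
By Lemma~\ref{potential}, the modulus of the contribution of $R$ has integral at most $CAr_0^{1/2}$. For fixed $K\ge1$ and $Kr\le1/2$, estimates \eqref{expand}, \eqref{drift} and the bound for the trace give
\[
\Bigl|\frac{v(ry,-r^2)}{\Lambda(r)r^2}-\frac{\Pi(y)}2\Bigr|\le C_K\frac{\cE(r)}{\Lambda(r)}\quad\hbox{for }|y|\le K.
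\]
Since $\chi\in H(v)$, the contribution of $\chi$ tends to $\frac18\int\Pi^+G(\cdot,1)=\frac1{2\pi}$ as $r+\cE(r)/\Lambda(r)\to0$, with an absolute modulus of convergence. In particular it is positive if $r_0$ and $\eta_0$ are small. Thus $\Lambda\ge(1-\eta_0-Cr_0^{1/2})A\ge3A/4$ on $(r_1,r_0]$.

Both conditions defining $r_1$ have been improved, so $r_1=0$. The formula for $d\Lambda/d\ell$ now shows first that $\Lambda\to\infty$, and then that $\Lambda/\ell\to1/(2\pi)$.

Finally, the curves $\pm re(r)$, $0<r\le r_0$, together with the origin, form a path. By \eqref{nopath} it contains a point $x_t$ with $v(x_t,t)\le0$. By \eqref{arms}, $|x_t|^2\le|t|$. If $x_t\ne0$, then also $v_0(x_t)\ge\frac14\Lambda(|x_t|)|x_t|^2$. This gives \eqref{sign}.
\end{proof}

The parameters are now fixed, and from here on the constants $C,c>0$ may depend on $v$. From \eqref{expand}, \eqref{cross} and the boundedness of $v$ we get
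\begin{equation}\label{quad}
|w(x,t)|\le C(|x|^2+|t|).
\end{equation}
The same estimates show that, on the circle $|y|=r$, the function $2v_0/(\Lambda(r)r^2)$ differs from a rotation of $\cos2\vartheta$ by $o(1)$ in $C^1$, where $\vartheta$ is the angle. Let $\mathfrak l_\pm(r,\mu)$ be the length of $\{|y|=r:\ 0\le\pm v_0(y)\le\mu\}$. Each of the four simple zeros contributes an arc of length approximately $\mu/(\Lambda(r)r)$. Hence, for every $\eps>0$ there is $\eps'>0$ such that
\begin{equation}\label{sharp}
\Bigl|\frac{r\lambda(r^2)^2}{8\pi}\,\mathfrak l_\pm(r,\mu)-\mu\Bigr|\le\eps\mu
\quad\hbox{if }r\le\eps',\ 0\le\mu\le\eps'r^2\lambda(r^2)^2 .
\end{equation}
Since $\mathfrak l_\pm\le2\pi r$, we can also fix $\rho\le\min\{r_0,e^{-2}\}$ such that
\begin{equation}\label{rough}
\mathfrak l_\pm(r,\mu)\le\frac{C\mu}{r\lambda(r^2)^2}\quad\hbox{for all }r\le\rho,\ \mu\ge0 .
\end{equation}

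\section{Behavior before the contact}\label{BEFORE}

\step{The equation with memory}
Set $N:=(\chi-\one_{\{v_0>0\}})\one_{Q_\rho}$. Then $|N|\le1$ and, up to null sets,
\begin{equation}\label{support}
\{N>0\}\subset\{-w^+\le v_0\le0\},\qquad \{N<0\}\subset\{0\le v_0\le w^-\}.
\end{equation}
There is a constant $\sigma_0$, determined by $v$ and $\chi$ at times $t\le0$, such that
\begin{equation}\label{memory}
w(x,t)=\sigma_0t+\cG N(x,t)-\cG N(x,0)+O\bigl((|x|^2+|t|)^{5/4}\bigr)\quad\hbox{for }|t|\le\tfrac14 .
\end{equation}
Indeed, write $F=F_0+R'+N$ with $F_0:=\one_{\{v_0>0\}}+f_*/q_*$. As $F_0$ does not depend on time, the time derivative of $e^{(t+1)\Delta}v(\cdot,-1)+\cG F_0$ is smooth for $t>-1$. Moreover $[R']_r\le Cr^{1/2}$, so the last part of Lemma~\ref{potential} applies to $R'$. This proves \eqref{memory} for $|x|\le1/2$. For larger $|x|$ all the terms are bounded.

The coefficient of $t$ that is seen on the time scale $\tau$ is
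\[
\sigma(\tau):=\sigma_0+\tr M_N(\tau).
\]

\begin{lemma}\label{zero}
We have $\sigma(\tau)\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
In $Q_r$, the function $N$ vanishes outside $\{|v_0|\le Cr^2\}$, by \eqref{quad} and \eqref{support}. By \eqref{rough}, this set meets $B_r$ in area $o(r^2)$. Hence $[N]_r\to0$, and $[N]_r$ is bounded for all $r$. Lemma~\ref{potential} and \eqref{memory} yield $w=\sigma(r^2)t+o(r^2)$ on $\overline Q_r$. Now apply \eqref{sign} with $t=r^2$ and with $t=-r^2$.
\end{proof}

To obtain a rate, we work with time averages. For $-\rho^2<t<0$ we define
\begin{gather*}
\omega(x,t):=\Bigl(1+\frac{|x|^2}{|t|}\Bigr)^{5/4},\qquad m(t):=\sup_{x\in\R^2}\frac{|w(x,t)|}{\omega(x,t)},\\
n_\pm(t):=\int_{|y|^2\le|t|}N^\pm(y,t)\,dy,\qquad n:=n_++n_- .
\end{gather*}
Then $m+n\le C|t|$, and $|w|\le3m$ where $|x|^2\le|t|$. Functions of $t$ are extended by zero for $t\le-\rho^2$ and are measured by the norms
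\[
\|g\|_\tau:=\int_{-\infty}^0|g(t)|\,\min\Bigl\{\frac{|t|}\tau,\frac\tau{|t|}\Bigr\}^{1/8}\frac{dt}{t^2}.
\]
For a kernel $\mathcal K\ge0$, Fubini's theorem with $s=t-\theta$ gives
\begin{equation}\label{fubini}
\Bigl\|t\mapsto\int_0^{|t|}\mathcal K(\theta,t-\theta)\,d\theta\Bigr\|_\tau
\le\Bigl\|s\mapsto\int_0^{|s|/2}\mathcal K(\theta,s)\Bigl(1+\frac{C\theta}{|s|}\Bigr)d\theta\Bigr\|_\tau .
\end{equation}
We also use the inequality
\begin{equation}\label{polar}
\int G(x-y,\theta)|\varphi(y)|\,dy\le\frac1{4\pi\theta}\int_0^\infty e^{-(r-|x|)^2/4\theta}\Bigl(\int_{|y|=r}|\varphi|\Bigr)dr .
\end{equation}
Together with \eqref{rough} and \eqref{support}, it implies that for $\rho'\le\rho$, $s<0$, and $\theta>0$
\begin{equation}\label{outer}
\int_{|s|\le|y|^2<\rho'^2}G(x-y,\theta)|N(y,s)|\,dy\le\frac{C\,m(s)}{\lambda(\rho'^2)^2}\,\frac{(|x|^2+\theta)^{3/4}}{|s|^{5/4}\theta^{1/2}} .
\end{equation}

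The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
For every $\eps_0>0$ there is $\kappa\in(\pi/2,2)$ such that, for all small $\tau$ and with $\lambda=\lambda(\tau)$,
\[
\sigma(\tau)^-+\lambda\|n_+\|_\tau+\frac{|\sigma(\tau)|+\|m\|_\tau}\lambda\le\eps_0\bigl(\lambda\|n\|_\tau+\lambda^2e^{-\kappa\lambda}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ be small and define $\kappa$ by $(2\kappa/\pi)^2=1+\eps$. We write $\sigma=\sigma(\tau)$ and $\|\cdot\|=\|\cdot\|_\tau$, and we set
\[
\cN:=\lambda\|n\|+\lambda^2e^{-\kappa\lambda}.
\]
The constants $C$ do not depend on $\eps$. The symbol $o$ refers to $\tau\to0$ with $\eps$ fixed.

\emph{Step 1: localization.} Let $\rho_\tau^2:=\tau e^{40\lambda}$, so that $\lambda(\rho_\tau^2)=(1+o(1))\lambda$. In this proof we replace $N$ by $N\one_{Q_{\rho_\tau}}$, we consider only $t\in(-\rho_\tau^2,0)$, and we extend functions of $t$ by zero to earlier times.

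This changes $\|m\|$ and $\|n_\pm\|$ by $O(e^{-5\lambda})$, which does not affect the assertion. The discarded part $N'$ of $N$ satisfies $[N']_r\le C(r/\rho_\tau)^{1/2}$. By Lemma~\ref{potential}, formula \eqref{memory} persists with a new constant $\sigma_0'$ and with the remainder $O(\omega|t|(|t|/\rho_\tau^2)^{1/4})$. Moreover, $\sigma_0'+\tr M_N(\tau)=\sigma+O(e^{-10\lambda})$ for the truncated $N$.

\emph{Step 2: the leading terms.} Put $g:=n+\lambda^{-2}m$ and
\[
Z_\pm(x,t):=\int_0^{|t|}\int_{|y|^2\le|t-\theta|}G(x-y,\theta)N^\pm(y,t-\theta)\,dy\,d\theta .
\]
We claim that there is a function $E(t)$ with
\begin{equation}\label{leading}
|w-\sigma t-Z_++Z_-|\le\omega(x,t)E(t),\qquad \|E\|\le C\bigl(\|g\|+e^{-5\lambda}\bigr).
\end{equation}
The two errors from Step 1 have this form. The other terms come from $\cG N(x,t)-\cG N(x,0)$, and we sort them by the integration time $s$. Note first that, when $\theta$ is comparable with $|s|$, estimate \eqref{outer} gives
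\begin{equation}\label{gauss}
\int G(x-y,\theta)|N(y,s)|\,dy\le C\,\frac{g(s)}{|s|}\Bigl(1+\frac{|x|^2}{|s|}\Bigr)^{3/4}.
\end{equation}
By \eqref{outer}, the part of $\cG N(x,t)$ with $2t<s<t$ and $|y|^2>|s|$ is bounded by $C\omega E_1$, where
\[
E_1(t):=\int_0^{|t|}(|t|\theta)^{-1/2}g(t-\theta)\,d\theta .
\]
By \eqref{gauss}, the part of $\cG N(x,0)$ with $2t<s<0$ is bounded by $C\omega E_2$, where
\[
E_2(t):=|t|\int_{-\infty}^0\min\Bigl\{\frac st,\frac ts\Bigr\}^{1/4}g(s)\,\frac{ds}{s^2}.
\]
For $s<2t$, consider the kernel
\[
G(x-y,t-s)-G(x-y,-s)-t\,\Delta G(y,-s).
\]
If $|x|^2\le|s|$, its modulus is at most $C|t|(|x|+|t|^{1/2})|s|^{-3/2}G(y,C|s|)$. If $|x|^2>|s|$, we treat its three terms separately and raise the exponent $3/4$ in \eqref{gauss} to $5/4$. In both cases the contribution is bounded by $C\omega E_2$. What is left is $t\tr M_N(2|t|)$, which differs from $t\tr M_N(\tau)$ by at most $CE_3$, where
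\[
E_3(t):=|t|\,\Bigl|\int_{-\tau}^{2t}g(s)\,\frac{ds}{s^2}\Bigr| .
\]
We have $\|E_1\|\le C\|g\|$ by \eqref{fubini}. We also have $\|E_2\|+\|E_3\|\le C\|g\|$ by Fubini's theorem, since $0<1/8<1/4$. This proves \eqref{leading}.

\emph{Step 3: the bound for $\sigma$ and $m$.} Set
\[
Z^*(t):=\int_0^{|t|}\min\{1,n(t-\theta)/\theta\}\,d\theta .
\]
Then
\begin{equation}\label{Zstar}
Z_++Z_-\le Z^*,\qquad |\nabla Z_\pm|\le C\sqrt{Z^*},\qquad \|Z^*\|\le C\cN .
\end{equation}
For the gradient, the integrand acquires a factor $C\theta^{-1/2}$, and we split the integral at $\theta=Z^*$. For the norm, we use \eqref{fubini} and split at $\theta=|s|e^{-\kappa\lambda}$. From \eqref{leading} we get $m\le|\sigma t|+Z^*+E$. After absorbing $\lambda^{-2}\|m\|$, this gives
\[
\|m\|\le C(|\sigma|+\cN),\qquad \|Z^*+E\|\le C(\cN+\lambda^{-2}|\sigma|).
\]
If $|\sigma|\le60\|Z^*+E\|$, it follows that $|\sigma|\le C\cN$. Otherwise, Chebyshev's inequality shows that $Z^*+E\le|\sigma|\tau/6$ on at least half of the interval $(-2\tau,-\tau)$. At such times, $w$ has one sign in the disc $|x|^2\le|t|$, and $|w|\ge|\sigma|\tau/2$ there. Thus, for the appropriate sign, $|N|=1$ a.e.\ on the part of this disc where $0<\pm v_0<|\sigma|\tau/2$. As $\sigma$ is bounded, \eqref{sharp} applies on the circles with $\tau/\lambda\le r^2\le\tau$. It yields $n(t)\ge c|\sigma|\tau\lambda^{-2}\log\lambda$, whence $|\sigma|\le C\lambda\cN/\log\lambda$. In both cases,
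\begin{equation}\label{small}
|\sigma|+\|m\|=o(\lambda\cN),\qquad \|g\|+\|E\|=o(\cN).
\end{equation}

\emph{Step 4: reduction to one variable.} For $\xi\ge0$, let $\Gamma(\xi,t)$ be the circle of radius $r(\xi,t):=(|t|e^{-\xi\lambda})^{1/2}$ centered at the origin. We define
\begin{gather*}
W_\pm(\xi):=\Bigl\|\max_{\Gamma(\xi,t)}w^\pm(\cdot,t)\Bigr\|,\qquad
\alpha_\pm(\xi):=\frac{\lambda^2}{8\pi}\Bigl\|r(\xi,t)\int_{\Gamma(\xi,t)}N^\pm(\cdot,t)\Bigr\|,\\
K_\pm(\xi):=\int_0^\kappa\min\{\xi,\xi'\}\,\alpha_\pm(\xi')\,d\xi' .
\end{gather*}
Since $|dr|/r=\lambda\,d\xi/2$ and $|N|\le1$, we have
\begin{equation}\label{mass}
\int_0^\infty\alpha_\pm=\frac\lambda{4\pi}\|n_\pm\|\le\cN,\qquad \int_\kappa^\infty\alpha_\pm\le C\lambda e^{-\kappa\lambda}=o(\cN).
\end{equation}
We now combine \eqref{support} with \eqref{sharp}, taking $\eps/2$ as the tolerance. The restriction on $\mu$ in \eqref{sharp} holds on every circle $\Gamma(\xi,t)$ outside a disc of area $C_\eps m(t)/\lambda^2$. The circles inside that disc contribute at most $C_\eps\|m\|/\lambda=o(\cN)$ to $\int\alpha_\pm$. Therefore
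\begin{equation}\label{density}
\int_0^\kappa\bigl(\alpha_\pm-(1+\eps)W_\pm\bigr)^+d\xi=o(\cN).
\end{equation}

From now on $0\le\xi\le\kappa$, and all the estimates are uniform in $\xi$. Write $r=r(\xi,t)$ and
\[
Z_\pm(0,t)=X_\pm(\xi,t)+Y_\pm(\xi,t),
\]
where $X_\pm$ comes from $\theta<r^2$ and $Y_\pm$ from $\theta\ge r^2$. For $x\in\Gamma(\xi,t)$,
\[
|Z_\pm(x,t)-Y_\pm(\xi,t)|\le C\int_0^{|t|}\min\{r\theta^{-3/2},r^{-1}\theta^{-1/2}\}\,g(t-\theta)\,d\theta .
\]
Indeed, for $\theta\ge r^2$ we use $|\nabla G|\le C\theta^{-3/2}$. For $\theta<r^2$ we use $G(x-y,\theta)\le Cr^{-2}$ when $|y|\le r/2$, and \eqref{rough} with \eqref{polar} when $|y|>r/2$. The radii $r(\xi,t)$ and $r(\xi,t-\theta)$ are comparable, so \eqref{fubini} bounds the norm of the right-hand side by $C\|g\|$. Let $\mathfrak e$ stand for nonnegative functions of $(\xi,t)$ whose norm is $o(\cN)$. We have proved that
\begin{equation}\label{radial}
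|w-\sigma t-Y_++Y_-|\le\mathfrak e\quad\hbox{on }\Gamma(\xi,t).
\end{equation}
For $y\in\Gamma(\xi',s)$ we have
\[
\int_{r(\xi,s)^2/2}^{|s|/2}G(y,\theta)\Bigl(1+\frac{C\theta}{|s|}\Bigr)d\theta\le\frac\lambda{4\pi}\min\{\xi,\xi'\}+C .
\]
We also have
\[
\int_0^{r(\xi,s)^2}\min\{1,n(s)/\theta\}\,d\theta\le|s|e^{-\kappa\lambda}+(\kappa-\xi)\lambda\,n(s).
\]
By \eqref{fubini} and \eqref{mass}, these two inequalities give
\begin{equation}\label{XY}
\|Y_\pm(\xi,\cdot)\|\le K_\pm(\xi)+o(\cN),\qquad \|X_\pm(\xi,\cdot)\|\le C(\kappa-\xi)\cN+o(\cN).
\end{equation}

\emph{Step 5: the sign condition.} We evaluate \eqref{leading} at the point $x_t$ of \eqref{sign} and use \eqref{Zstar}. This gives
\[
\sigma t+Z_+(0,t)-Z_-(0,t)\le-c\lambda^2|x_t|^2+C|x_t|\sqrt{Z^*}+3E\le C\lambda^{-2}Z^*+3E .
\]
Consequently,
\begin{equation}\label{signY}
\sigma t+Y_+-Y_-\le X_-+\mathfrak e .
\end{equation}
Set $\mu:=\|\sigma^-t\|\ge8\sigma^-$. From \eqref{radial}, \eqref{XY}, and \eqref{signY} we get
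\begin{equation}\label{plus}
W_+(\xi)\le\mu+K_+(\xi)+o(\cN),\qquad W_+(\xi)\le C(\kappa-\xi)\cN+o(\cN).
\end{equation}
If $\sigma<0$, then $\sigma t>0$. On $\Gamma(\xi,t)$ we then have both $w^-\le Y_-+\mathfrak e$ and
\[
w^-+\sigma t\le\max\{Y_-,\sigma t\}+\mathfrak e\le Y_-+X_-+\mathfrak e ,
\]
where the last step uses \eqref{signY}. Taking norms, we find
\begin{equation}\label{minus}
K_-(\xi)-W_-(\xi)\ge\bigl(\mu-C(\kappa-\xi)\cN\bigr)^+-o(\cN)\quad\hbox{if }\sigma<0 .
\end{equation}

\emph{Step 6: testing with the first eigenfunction.} The function $\phi(\xi):=\sin(\pi\xi/2\kappa)$ satisfies
\begin{equation}\label{eigen}
\int_0^\kappa\min\{\xi,\xi'\}\,\phi(\xi')\,d\xi'=(2\kappa/\pi)^2\phi(\xi).
\end{equation}
Hence $\int_0^\kappa K_\pm\phi=(1+\eps)\int_0^\kappa\alpha_\pm\phi$. By \eqref{mass} and \eqref{density},
\begin{equation}\label{defect}
\int_0^\kappa(K_\pm-W_\pm)\,\phi\,d\xi\le2\eps\cN+o(\cN).
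\end{equation}
If $\sigma<0$, we insert \eqref{minus} and keep the gain on $[\kappa-\eps^{1/2},\kappa]$, where $\phi\ge1/2$. We obtain
\[
\mu\le C\eps^{1/2}\cN+o(\cN).
\]
This is trivially true if $\sigma\ge0$.

By \eqref{plus}, we now have $K_+-W_+\ge-C\eps^{1/2}\cN-o(\cN)$ on $[0,\kappa]$. Since $0\le K_+'\le\cN$, the second inequality in \eqref{plus} also gives
\[
K_+-W_+\ge K_+(\kappa)-C\eps^{1/4}\cN-o(\cN)\quad\hbox{on }[\kappa-\eps^{1/4},\kappa].
\]
Therefore \eqref{defect} implies $K_+(\kappa)\le C\eps^{1/4}\cN+o(\cN)$. The same bound follows for $W_+$ from \eqref{plus}, and then for $\lambda\|n_+\|$ from \eqref{mass} and \eqref{density}. Together with \eqref{small}, this proves the lemma if $\eps$ is small enough.
\end{proof}

\begin{lemma}\label{decay}
There is $\kappa_1\in(\pi/2,2)$ such that, for all small $\tau$,
\[
|\sigma(\tau)|+\|n\|_\tau+\|m\|_\tau\le Ce^{-\kappa_1\lambda(\tau)} .
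\]
\end{lemma}

\begin{proof}
We regard $\sigma$ as a bounded function of $\ell=\log(1/\tau)\in\R$; it is constant for $\tau\ge\rho^2$. For $\ell>0$ we write $\lambda=\sqrt\ell$. We have
\[
\frac{d\sigma}{d\ell}=\int\Bigl(\frac{|y|^2}{4\tau}-1\Bigr)G(y,\tau)N(y,-\tau)\,dy\quad\hbox{a.e.}
\]
For $|y|^2\le\tau$ the kernel lies between $-C/\tau$ and $-c/\tau$. The rest of the integral is bounded by $Cm(-\tau)/(\tau\lambda^2)$. This follows from \eqref{rough}, because $r\lambda(r^2)^2$ increases on $(0,\rho)$. Thus
\begin{equation}\label{dsigma}
\tau\frac{d\sigma}{d\ell}\ge\Bigl(cn-Cn_+-\frac{Cm}{\lambda^2}\Bigr)(-\tau),\qquad
\tau\Bigl|\frac{d\sigma}{d\ell}\Bigr|\le C\Bigl(n+\frac m{\lambda^2}\Bigr)(-\tau).
\end{equation}
Let $\bar\sigma$ be the convolution of $\sigma$ with $e^{-|\ell|/8}$. Note that $\|g\|_\tau$ is the convolution of $|g(-\tau)|/\tau$ with the same kernel. Take $\kappa$ from Lemma~\ref{key} and set
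\[
\nu(\ell):=\|n\|_\tau+\lambda e^{-\kappa\lambda}.
\]
For large $\ell$, that lemma reads
\begin{equation}\label{keybis}
\sigma^-\le\eps_0\lambda\nu,\qquad\|n_+\|_\tau\le\eps_0\nu,\qquad|\sigma|+\|m\|_\tau\le\eps_0\lambda^2\nu .
\end{equation}
Splitting at $|t|=\tau e^{40\lambda}$, we also get $\|m(t)/\lambda(|t|)^2\|_\tau\le3\eps_0\nu$. If $\eps_0$ is small, \eqref{dsigma} then gives
\begin{equation}\label{ode}
\bar\sigma'\ge c_1\nu-C\lambda e^{-\kappa\lambda},\qquad|\bar\sigma-16\sigma|\le C\nu ,
\end{equation}
with $c_1>0$ independent of $\eps_0$. We fix such an $\eps_0$ with $17\eps_0\le c_1$.

For large $\ell$ we have $\bar\sigma\ge-17\eps_0\lambda\nu$, and therefore
\[
(e^{2\lambda}\bar\sigma)'=e^{2\lambda}(\bar\sigma'+\bar\sigma/\lambda)\ge-C\lambda e^{(2-\kappa)\lambda}.
\]
Since $\kappa<2$, integration yields $\bar\sigma\ge-C\lambda^2e^{-\kappa\lambda}$. By Lemma~\ref{zero}, $\bar\sigma\to0$ as $\ell\to\infty$. Integrating the first inequality in \eqref{ode} up to infinity, we conclude that
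\[
\int_\ell^\infty\nu\le C\lambda^2e^{-\kappa\lambda}.
\]
The function $\nu$ varies by a bounded factor on intervals of length one. So $\nu\le C\lambda^2e^{-\kappa\lambda}$. By \eqref{keybis}, the assertion holds for any $\kappa_1\in(\pi/2,\kappa)$.
\end{proof}

\section{Behavior after the contact}\label{AFTER}

We now construct a subsolution that agrees with $u$ up to the contact and violates \eqref{sign} immediately afterwards.

\step{The auxiliary problem}
Fix $\pi/2<\kappa_3<\kappa_2<\kappa_1$ and set
\[
\phi(\xi):=\sin\frac{\pi\min\{\xi,\kappa_3\}}{2\kappa_3},\qquad \mathfrak g(\tau):=\tau e^{-\kappa_2\lambda(\tau)} .
\]
We can choose $\eta>0$ so small that
\begin{equation}\label{gain}
\int_{2\eta}^{\kappa_3}\min\{\xi,\xi'\}\,\phi(\xi')\,d\xi'\ge(1+\eta)\phi(\xi)\quad\hbox{for every }\xi\ge\eta .
\end{equation}
Indeed, by \eqref{eigen} the integral over $(0,\kappa_3)$ equals $(2\kappa_3/\pi)^2\phi(\xi)$. The omitted part is $O(\eta^3)$, whereas $\phi(\xi)\ge\eta/2$.

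On $Q^+:=B_\rho\times(0,\rho^2)$ we put $\xi(x,t):=\log(t/|x|^2)/\lambda(t)$, with $\xi(0,t)=+\infty$, and
\[
\Phi(x,t):=
\begin{cases}
t\,e^{-\kappa_3\lambda(t)}\phi(\xi)&\hbox{if }\xi\ge\eta,\\
0&\hbox{if }0\le\xi<\eta,\\
-\mathfrak g(|x|^2)&\hbox{if }\xi<0 .
\end{cases}
\]
We define $\tilde\chi$ on $\Sigma\times(0,\infty)$ as follows. Before the contact time it equals the selection of $u$. Afterwards it is the characteristic function of
\[
\{(x,t)\in Q^+:\ v_0(x)+\Phi(x,t)>0\},
\]
written in the original variables. Let $\tilde u:=S(u_0,\tilde\chi)$, and form $\tilde v$, $\tilde w$, and $\tilde N$ as before. They coincide with $v$, $w$, and $N$ for $t\le0$.

The proofs of \eqref{eqv} and \eqref{memory} did not use the inclusion $\chi\in H(v)$. Hence \eqref{memory} holds for $\tilde w$ and $\tilde N$, with the same $\sigma_0$.

\begin{lemma}\label{sub}
There is $t_1>0$ such that $\tilde w>\Phi$ in $B_\rho\times(0,t_1)$.
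\end{lemma}

\begin{proof}
Let $t>0$, and let $r^2:=|x|^2+t$ be small. We first estimate the contribution of the times $s<0$ to \eqref{memory}. For $s<-r^2$,
\[
|G(x-y,t-s)-G(x-y,-s)-t\,\Delta G(y,-s)|\le Cr^3|s|^{-3/2}G(y,C|s|).
\]
For $-r^2<s<0$ we treat the two heat kernels separately; their time arguments lie in $[|s|,2r^2]$. We use \eqref{outer} with $\rho'=\rho$ for $|y|^2>|s|$, and $G\le C/|s|$ for $|y|^2\le|s|$. It follows that the contribution differs from $t\tr M_N(r^2)$ by at most
\[
Cr^2\int_{-\infty}^0\min\Bigl\{\frac{|s|}{r^2},\frac{r^2}{|s|}\Bigr\}^{1/4}(n+m)(s)\,\frac{ds}{s^2}\le Cr^2\|n+m\|_{r^2}.
\]
Set $V_\pm:=\cG(\tilde N^\pm\one_{\{t>0\}})$. By Lemma~\ref{decay},
\[
\tilde w=V_+-V_-+O\bigl(r^2e^{-\kappa_1\lambda(r^2)}\bigr).
\]

For positive times, $\tilde N^-$ vanishes outside $\{0<v_0(y)\le\mathfrak g(|y|^2)\}$. By \eqref{rough}, its integral over a circle of radius $r'<\rho$ is at most $Cj(r')$, where
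\[
j(r'):=\frac{\mathfrak g(r'^2)}{r'\lambda(r'^2)^2}.
\]
The derivative of $\log j$ with respect to $\log r'$ lies in $[1,3]$, so $j(r')\le j(r)(1+r'/r)^3$. Hence \eqref{polar} gives $V_-\le C\sqrt t\,j(r)=o(\mathfrak g(r^2))$. We have shown that
\begin{equation}\label{lower}
\tilde w\ge V_+-o\bigl(\mathfrak g(r^2)\bigr)\quad\hbox{as }r\to0 .
\end{equation}
If $\xi(x,t)<0$, then $\mathfrak g(r^2)\le C\mathfrak g(|x|^2)$, and \eqref{lower} gives $\tilde w>\Phi$ for small $r$.

Now let $\xi=\xi(x,t)\ge0$, and write $\lambda=\lambda(t)$. Consider times $s\in[t/2,t]$ and radii $r'$ with $r'^2=te^{-\xi'\lambda}$, where $2\eta\le\xi'\le\kappa_3$. For $|y|=r'$ we have
\[
\Phi(y,s)=(1+o(1))\,se^{-\kappa_3\lambda}\phi(\xi')\le2r'^2,\qquad\lambda(r'^2)=(1+o(1))\lambda ,
\]
uniformly as $t\to0$. Since $\tilde N=1$ on $\{-\Phi<v_0\le0\}$, estimate \eqref{sharp} yields
\begin{equation}\label{source}
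\Bigl(\int_{|y|=r'}\tilde N^+(y,s)\Bigr)|dr'|=(1+o(1))\,\frac{4\pi}\lambda\,se^{-\kappa_3\lambda}\phi(\xi')\,d\xi' .
\end{equation}
If $0\le\xi<\eta$, we keep in $V_+$ only the time lags $\theta=t-s\in(t/4,t/2)$, for which $G(x-y,\theta)\ge c/t$. This gives
\[
V_+\ge c\,\lambda^{-1}te^{-\kappa_3\lambda}.
\]
If $\xi\ge\eta$, we keep the lags with $\lambda\max\{|x|,r'\}^2\le\theta\le t/\lambda$. For these, $s=(1+o(1))t$ and $G(x-y,\theta)\ge e^{-1/\lambda}/(4\pi\theta)$. The integral of $d\theta/\theta$ over this range is $\lambda\min\{\xi,\xi'\}-2\log\lambda$. By \eqref{source} and \eqref{gain},
\[
V_+\ge(1+\eta-o(1))\,\Phi\ge\Phi+c\,te^{-\kappa_3\lambda}.
\]
In both cases the margin over $\Phi$ dominates $\mathfrak g(2t)\ge\mathfrak g(r^2)$, because $\kappa_3<\kappa_2$.

Thus $\tilde w>\Phi$ in $B_{\rho_1}\times(0,\rho_1^2)$ for some $\rho_1>0$. For $\rho_1\le|x|<\rho$ and $t<\rho_1^2$ we have $\Phi\le-\mathfrak g(\rho_1^2)$, while $\tilde w\to0$ uniformly as $t\to0$. The lemma follows.
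\end{proof}

\step{Conclusion of the proof}
By Lemma~\ref{sub}, $\tilde v>0$ wherever $\tilde\chi=1$ and $0<t<t_1$. Hence $\tilde\chi\le\one_{\{\tilde u\ge0\}}$ from the initial time until slightly after the contact. Lemma~\ref{extremal}(a) and assumption \eqref{unique} give $\tilde u\le\umax[u_0]=u$ on that time interval. Therefore
\[
w(x,t)\ge\tilde w(x,t)>\Phi(x,t)\ge0\quad\hbox{for small }t>0\hbox{ and }|x|^2\le t .
\]
This contradicts \eqref{sign}. So \eqref{unique} is false, and Theorem~\ref{main} is proved.\qed

\section{Appendix}

The two lemmas below are of a standard nature. For results of the type of the first one, see \cite{FN,Diaz,DT}. We give the proofs in the form used above.

\begin{lemma}\label{extremal}
For every $u_0\in C(\Sigma)$, problem \eqref{eq} has a minimal solution $\umin$, with $\chi=\one_{\{\umin>0\}}$, and a maximal solution $\umax$, with $\chi=\one_{\{\umax\ge0\}}$. Both are nondecreasing in $u_0$. Moreover:
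\begin{itemize}
\item[(a)] if $\hat u=S(\hat u_0,\hat\chi)$, $\hat u_0\le u_0$, and $\hat\chi\le\one_{\{\hat u\ge0\}}$ a.e.\ for $t<T$, then $\hat u\le\umax[u_0]$ for $t\le T$;
\item[(b)] as $h\searrow0$, we have $\umax[u_0+h]\to\umax[u_0]$ and $\umin[u_0-h]\to\umin[u_0]$ locally uniformly;
\item[(c)] we have $\umin[u_0+h]=\umax[u_0+h]$ for all but countably many $h\in\R$;
\item[(d)] if $u_0$ is nondegenerate, then $\umin[u_0]=\umax[u_0]$ on an initial time interval.
\end{itemize}
\end{lemma}

\begin{proof}
The map $S$ is nondecreasing in both arguments, by the comparison principle. By the $L^p$ estimates, $S(u_0,\chi)$ converges locally uniformly when $u_0$ converges uniformly and $\chi$ converges a.e.

Set $\chi^0:=1$, $u^j:=S(u_0,\chi^j)$, and $\chi^{j+1}:=\one_{\{u^j\ge0\}}$. Both sequences decrease, and the limit of $u^j$ satisfies $\umax=S(u_0,\one_{\{\umax\ge0\}})$. In the situation of (a), induction gives $\hat u\le u^j$ for every $j$. This proves (a), maximality, and monotonicity. As $h\searrow0$, the functions $\umax[u_0+h]$ decrease to a solution that is not smaller than $\umax[u_0]$, hence equal to it. The minimal solution is treated symmetrically. This proves (b).

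Let $h<h'$. As long as $\umax[u_0+h]<\umin[u_0+h']$, the two selections are ordered, so the difference is at least $(h'-h)e^{-Lt}$. Hence the strict inequality holds for all times. At a given point $(x,t)$, the intervals with endpoints $\umin[u_0+h]$ and $\umax[u_0+h]$ are therefore disjoint, and only countably many of them are nontrivial. Using a countable dense set of points, we get (c).

If $u_0$ is nondegenerate, then $\nabla\umin$ is continuous up to $t=0$, and $|\umin|+|\nabla\umin|\ge c>0$ for small times. At such times the set $\{|\umin|\le\mu\}$ meets each ball of radius $r$ in area at most $Cr\mu$. By the Gaussian upper bound for the kernel of $e^{\theta\cA}$, this operator maps the characteristic function of the set to a function bounded by $C\mu\theta^{-1/2}$. Let $d(t):=\max_{\Sigma\times[0,t]}(\umax-\umin)$. Up to time $t$, the two selections differ only where $|\umin|\le d(t)$. Duhamel's formula gives $d(t)\le C\sqrt t\,d(t)$, and (d) follows.
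\end{proof}

\begin{lemma}\label{potential}
Let $F\in(L^8+L^\infty)(\R^2\times(-1,1))$ and $0<r\le1/2$, and set $F^*_r:=\sum_{j\ge1}2^{-j}[F]_{2^jr}$. There is an affine function $l(x)$ such that
\[
\mathcal R:=\cG F-l-\tfrac12x\cdot M_F(r^2)x-t\tr M_F(r^2)
\]
satisfies $|\mathcal R|+r|\nabla\mathcal R|\le Cr^2F_r^*$ on $\overline Q_r$. Moreover,
\[
\int_{-4r^2}^{-r^2}\int_{\R^2}|D^2G(y,-s)|\,|F(y,s)|\,dy\,ds\le CF_r^* .
\]
If $[F]_r\le Kr^{1/2}$ for every $r>0$, then $M_F(0+)$ exists, $|M_F(\tau)-M_F(0+)|\le CK\tau^{1/4}$ for $\tau\le1$, and
\[
|\cG F(x,t)-\cG F(x,0)-t\tr M_F(0+)|\le CK(|x|^2+|t|)^{5/4}\quad\hbox{on }\overline Q_{1/2}.
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
The kernels $G$ and $\nabla G$ are locally in $L^{8/7}$. By H\"older's inequality and scaling, the potential of $F\one_{Q_{2r}}$ is bounded by $Cr^2[F]_{2r}$ on $\overline Q_r$, and its gradient by $Cr[F]_{2r}$.

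The potential of the remaining part of $F$ is caloric in $Q_{2r}$. At parabolic distance $d$ from the pole, the derivatives of $G$ of parabolic order $i$ are $O(d^{-2-i})$. Summing over the shells $Q_{2^{j+1}r}\setminus Q_{2^jr}$, we see that the derivatives of this potential of parabolic order $i=3,4$ are bounded by $Cr^{2-i}F_r^*$ on $\overline Q_r$. We then apply Taylor's formula at the origin. The Hessian there differs from $M_F(r^2)$ by integrals of $D^2G\,F$ over subsets of $\{-4r^2<s<0\}\setminus Q_r$. On this set $|D^2G(y,-s)|\le Cr^{-4}e^{-c|y|^2/r^2}$, so the integrals are bounded by $CF_r^*$. This proves the first two assertions.

Under the last hypothesis, $F_r^*\le CKr^{1/2}$. Summing the second estimate over dyadic radii gives the bound for $M_F$. The first estimate, with $r=\max\{|x|,|t|^{1/2}\}$, then gives the bound for $\cG F$.
\end{proof}

\end{document}
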